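\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\lH}{\underline H}
\newcommand{\lF}{\underline F}
\newcommand{\lh}{\underline h}
\newcommand{\ATE}{\mathrm{ATE}}

\title{Correcting Attrition Bias without Restricting Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attrition corrections restrict who drops out, and the worst-case bounds that avoid such restrictions are infinite for unbounded outcomes. We determine what the changes-in-changes outcome model identifies when response is entirely unrestricted. Assuming that the distribution of its unobservable is stable over time within covariate cells, we derive the sharp identified set for the population average treatment effect. The result covers continuous, discrete and mixed outcomes, with or without random assignment, and needs no instrument or support condition. The set can be a point even when attrition depends on the missing outcome and is heavy in every cell. In transformation models whose covariate index has full support, thin-tailed shocks give point identification whenever response probabilities are bounded away from zero. For bounded outcomes, we construct confidence intervals that are valid in finite samples under every response mechanism and shrink to the sharp bounds. In the Gaussian transformation model their length is optimal, including the leading constant.
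\end{abstract}

\section{Introduction}

When part of a study population is lost at follow-up, a comparison of the remaining units need not estimate any treatment effect. Nearly every remedy rests on an assumption about who is lost. Inverse probability weighting (IPW) needs response to be ignorable given observables, selection models typically need an instrument or a parametric response equation, and the bounds of \citet{Lee} need response to be monotone in treatment. The worst-case bounds of \citet{Manski89} and \citet{HM} need none of these, but they say nothing about the mean of an unbounded outcome.

\citet{GHKO}, henceforth GHKO, proposed to shift the burden from the response model to the outcome model. They use the changes-in-changes (CiC) model of \citet{AI}, in which the outcome is a time-varying monotone function of an unobservable with a time-invariant distribution. Because they impose time invariance conditional on response, however, response is still restricted. Their condition generally fails when units leave because of their follow-up outcome (their Example 3). This leaves open what the outcome model can deliver by itself.

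We answer this question by imposing time invariance conditional on baseline covariates alone. The argument combines two facts. First, a follow-up distribution function and a baseline distribution function, viewed as functions of the covariates, cannot cross (Lemma \ref{lem:cross}). Second, in every covariate cell, each outcome interval has at least the probability contributed by the respondents. Respondents in one cell therefore force probability into the same outcome range in other cells, and so reveal where the attritors of those cells lie. Alternating the two facts gives a recursion, and we prove that it exhausts the information in the model (Proposition \ref{prop:sharp}).

The resulting bounds on the average treatment effect (ATE) can collapse to a point for two different reasons. When the covariates have a bounded influence on ranks, the bounds solve a differential equation. They then coincide if and only if almost every rank is fully observed in some cell, possibly as a limit (Proposition \ref{prop:ode}). When that influence is unbounded, no cell needs to come close to full response. In transformation models we find the bounds in closed form under a constant response rate, and we characterize the shock distributions for which every response probability bounded away from zero gives point identification (Proposition \ref{prop:loc}). The researcher need not know which case applies. One confidence interval is valid in all of them (Proposition \ref{prop:ci}), and in the Gaussian case no valid interval is shorter to first order (Proposition \ref{prop:opt}).

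This paper contributes to the literature on identification under unrestricted selection. The closest panel result is that of \citet{KPT}, who obtain sharp sets for the coefficients of a linear model with stationary errors and arbitrary censoring. Here the time and treatment effects are unknown functions. Our recursion generalizes the integrated envelope of \citet{Kitagawa} to covariates that are not instruments. The idea of measuring a covariate's association with the outcome in a reference population, so that it can replace an instrument, appears in \citet{Dukes}. \citet{Viviens} combines CiC with Lee bounds for units that would always respond.

The power of thin tails against unrestricted selection has also been noticed before. \citet{Ma24} estimate a Gaussian mean at rate $(\log n)^{-1/2}$ under nonignorable missingness, and \citet{Ma26} study adaptive intervals in that model. \citet{Okubo} studies panel conditioning through a domination inequality and shows that thin tails identify a location shift. In those results the shape of the incomplete variable's distribution is known, or is seen in a refreshment sample. In ours it is unknown.

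Section \ref{sec:id} presents the model and the identification results, and Section \ref{sec:inf} treats inference. Section \ref{sec:comp} compares the approach with existing corrections, and Section \ref{sec:end} closes. The appendix contains the proofs.

\section{Attrition Corrections under Unrestricted Response}\label{sec:id}

\subsection{The Model and Objects of Interest}

Let $G\in\{0,1\}$ indicate the treatment group, let $X\in\mathbb R^k$ collect covariates, and let $Y_0$ be the baseline outcome. The potential outcome and potential response at follow-up are $Y_1(d)$ and $R(d)\in\{0,1\}$. With $Y_1=Y_1(G)$ and $R=R(G)$, the data reveal the distribution of $(X,G,Y_0,R,RY_1)$. Each $Y_1(d)$ has a finite mean and lies in a known closed interval $\mathbb Y$, whose endpoints $y_L<y_U$ may be infinite. We write $F_d$ for its distribution function and study
\[
\theta_d=E[Y_1(d)],\qquad \ATE=\theta_1-\theta_0 .
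\]

\begin{assumption}[Outcome Model]\label{as:cic}
For each $d=0,1$, there are scalar random variables $U_0^d,U_1^d$ and nondecreasing functions $\mu_0^d,\mu_1^d$ on a common interval such that
\[
Y_0=\mu_0^d(U_0^d),\qquad Y_1(d)=\mu_1^d(U_1^d),\qquad U_0^d|X\overset d=U_1^d|X .
\]
\end{assumption}

\begin{assumption}[Design]\label{as:design}
The study is known to have one of two designs.
\begin{enumerate}
\item Randomized: $0<P(G=1)<1$ and $G\perp(X,Y_0,Y_1(0),Y_1(1),R(0),R(1))$.
\item Nonrandomized: $G$ is a component of $X$.
\end{enumerate}
\end{assumption}

Assumption \ref{as:cic} is the CiC model for each potential outcome, with groups defined by $X$. The covariates may affect the distribution of the unobservable in any way, and individual ranks may change with time and treatment. The substantive restriction is that $X$ does not enter the functions $\mu_t^d$. Covariates that do enter them should be conditioned on throughout. Response may depend arbitrarily on treatment, covariates, both outcomes and any other unobservable.

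Let $S_d=R(d)$ in the randomized design and $S_d=R\,1\{G=d\}$ in the nonrandomized design. Define
\[
B(z)=P(Y_0\le z|X),\quad H_d(y)=P(Y_1(d)\le y|X),\quad M_d(y)=P(Y_1(d)\le y,S_d=1|X).
\]
The baseline distribution $B$ and the respondents' subdistribution $M_d$ are identified in both designs. For fixed $y$ and $z$, these objects are functions of $X$. Inequalities between such functions are meant almost surely, and suprema are essential suprema. Thus $\nu\not\le\kappa$ means that $P(\nu>\kappa)>0$.

\subsection{Identification Results}

Let $\cL$ be the set of $[0,1]$-valued functions $\kappa$ of $X$ that do not cross the baseline, in the sense that for every $z$, either $\kappa\le B(z)$ or $\kappa\ge B(z)$.

\begin{lemma}[No Crossing]\label{lem:cross}
Assumption \ref{as:cic} holds, on an enlarged probability space if necessary, if and only if $H_d(y)\in\cL$ for all $y$ and $d$.
\end{lemma}

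Necessity is the familiar nesting argument behind the discrete bounds of \citet{AI}. Sufficiency allows us to set the unobservables aside. The respondents supply the second restriction on a candidate $H$ for $H_d$:
\begin{equation}\label{eq:inc}
H(b)-H(a)\ge M_d(b)-M_d(a)\qquad\text{for all }a<b.
\end{equation}
Let $\cH_d$ be the set of conditional distribution functions on $\mathbb Y$ that take values in $\cL$, satisfy \eqref{eq:inc}, and have a finite unconditional mean.

\subsubsection{Sharp Bounds for the Study Population}

For a nonnegative function $\nu$ of $X$, define
\[
T(\nu)=\max\big\{\nu,\ \sup\{B(z):\nu\not\le B(z)\}\big\},\qquad\sup\emptyset=0 .
\]
If $\nu$ exceeds $B(z)$ in some cell, then $T$ raises it to at least $B(z)$ in every cell. Given a grid $-\infty=y_0<y_1<\dots<y_J=y$, set $M_d(y_0)=0$ and compute
\begin{equation}\label{eq:rec}
\kappa_0=0,\qquad \kappa_j=T\big(\kappa_{j-1}+M_d(y_j)-M_d(y_{j-1})\big).
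\end{equation}
Let $\lH_d(y)$ be the supremum of $\kappa_J$ over all such grids, and let $\lF_d(y)=E[\lH_d(y)]$. Fix any $y^*\in\mathbb Y$ and write
\[
\vartheta(F)=y^*+\int_{y^*}^{y_U}(1-F(y))\,dy-\int_{y_L}^{y^*}F(y)\,dy
\]
for the mean associated with $F$. Our upper bound on $\theta_d$ is $\overline\theta_d=\vartheta(\lF_d)$. The model is preserved when the outcomes of both periods are negated. We define $\underline\theta_d$ as minus the upper bound for the negated outcomes.

\begin{proposition}[Sharp Identification]\label{prop:sharp}
Under Assumptions \ref{as:cic} and \ref{as:design}:
\begin{enumerate}
\item The identified set for $(H_0,H_1)$ is $\cH_0\times\cH_1$.
\item Every $H\in\cH_d$ satisfies $H\ge\lH_d$. For every $c\in\mathbb Y$, some $H\in\cH_d$ equals the right limit $\lH_d(y+)$ at all $y<c$.
\item The identified set for $\theta_d$ is $[\underline\theta_d,\overline\theta_d]\cap\mathbb R$, and the identified set for the ATE is
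\[
[\,\underline\theta_1-\overline\theta_0,\ \overline\theta_1-\underline\theta_0\,]\cap\mathbb R .
\]
\end{enumerate}
\end{proposition}

The proposition needs no continuity or overlap. In the nonrandomized design, it treats the other group's counterfactual outcomes as additional missing values, so one recursion corrects for both selection into treatment and attrition.

\begin{example}
Consider one arm of an experiment with a binary outcome, $\mathbb Y=[0,1]$, and two equally likely cells. At baseline, the probabilities of a zero are $(0.2,0.6)$. At follow-up, the probabilities of an observed zero are $(0.3,0.4)$ and those of an observed one are $(0.6,0.3)$. The worst-case bounds on the mean are $[0.45,0.65]$. Zeros have become more common in the first cell whatever its attritors did, so they cannot have become rarer in the second. Hence $T(0.3,0.4)=(0.3,0.6)$, and the sharp bounds are $[0.45,0.55]$. \hfill$\square$
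\end{example}

\begin{remark}[Sharp Testable Implication]\label{rem:test}
Let $\mathbb Y$ be bounded. Consider any distribution of the data with observed follow-up outcomes in $\mathbb Y$ and, in the randomized design, with $0<P(G=1)<1$ and $(X,Y_0)\perp G$. It is compatible with the model if and only if the recursion \eqref{eq:rec} never exceeds one for either $d$. No second pre-treatment period is needed to refute the model.
\end{remark}

\subsubsection{Point Identification}

We next ask when the bounds coincide. The conditions in this section describe the true data-generating process. The researcher does not impose them, and the identified set remains that of Proposition \ref{prop:sharp}. Fix $d$, drop the superscripts, and let
\[
\pi(x,u)=P(S_d=1|X=x,U_1=u).
\]
Suppose that $\mu_0$ and $\mu_1$ are continuous and strictly increasing. For the first result, let $U_t$ be uniform on $(0,1)$, with a conditional density $c(u|x)$ that is positive and continuous in $u$. Define
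\[
\Lambda(u,s)=\esssup_x\ \pi(x,u)\,\frac{c(u|x)}{c(s|x)} .
\]

\begin{proposition}[Continuous Outcomes]\label{prop:ode}
Suppose Assumptions \ref{as:cic} and \ref{as:design} and the conditions just stated hold.
\begin{enumerate}
\item If, for almost every $u$, $\Lambda(u,s)=\infty$ for all $s\ne u$, then $H_d$ is point identified.
\item Suppose instead that $|\log c(u|x)-\log c(s|x)|\le L|u-s|$ for a constant $L$ and all $x,u,s$. Then $\lF_d(\mu_1(u))=\lh(u)$, where $\lh$ is the unique absolutely continuous solution of
\begin{equation}\label{eq:ode}
h'(u)=\Lambda(u,h(u)),\qquad h(0)=0 .
\end{equation}
Moreover, $\theta_d$ is point identified if and only if $\esssup_x\pi(x,u)=1$ for almost every $u$.
\end{enumerate}
\end{proposition}

In part 2, the fully responding cell may change with the rank and need not be known. It is enough that one cell always responds below the median and another always responds above it. Part 1 allows heavy attrition everywhere. Assigning a wrong rank to an outcome value would imply that some cells contain more respondents near that value than they contain units.

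The next result describes this mechanism completely in transformation models. We now let $U_t$ range over $\mathbb R$ and suppose that
\begin{equation}\label{eq:loc}
U_t=g(X)+\varepsilon_t,\qquad\varepsilon_t\perp X,\qquad g(X)\text{ has support }\mathbb R\text{ given }G=d,
\end{equation}
where $\varepsilon_t$ has an arbitrary density $f$. For $q\in(0,1]$, define
\[
\Delta(q)=\{\delta\in\mathbb R:\ qf(e)\le f(e+\delta)\text{ for almost every }e\}.
\]
This set is compact and contains zero. Let $\delta_-$ and $\delta_+$ be its smallest and largest elements.

\begin{proposition}[Transformation Models]\label{prop:loc}
Suppose Assumptions \ref{as:cic} and \ref{as:design} and \eqref{eq:loc} hold, with $\mu_0,\mu_1$ continuous and strictly increasing.
\begin{enumerate}
\item If $\pi\ge q$ at the covariate values of group $d$, then
\[
E[\mu_1(U_1-\delta_+)]\le\underline\theta_d\le\overline\theta_d\le E[\mu_1(U_1-\delta_-)].
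\]
If $\pi=q$ at those values, then the two outer inequalities are equalities.
\item The mean $\theta_d$ is point identified for every $\pi$ that is bounded away from zero in group $d$ if and only if $\Delta(q)=\{0\}$ for all $q$. This holds whenever $E[e^{\lambda\varepsilon_t}]<\infty$ for all $\lambda\in\mathbb R$.
\end{enumerate}
\end{proposition}

Although $\mu_1$ is an unknown function, the worst that attrition can conceal is a shift of its argument. If $\mu_1$ is Lipschitz, the bounds in part 1 are finite for every shock distribution, even when $\mathbb Y=\mathbb R$.

\begin{example}\label{ex:loc}
In a randomized experiment, let $Y_0=U_0$ and $Y_1(d)=\tau d+U_1$, with \eqref{eq:loc} and $\mathbb Y=\mathbb R$. With any attrition, the worst-case bounds are the whole line.

Suppose first that the shocks are logistic with scale $\sigma$, and that response happens to be completely random with rates $q_0$ and $q_1$. Then $\inf_e f(e+\delta)/f(e)=e^{-|\delta|/\sigma}$, so the identified set for the ATE is
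\[
\big[\tau-\sigma\log(1/(q_0q_1)),\ \tau+\sigma\log(1/(q_0q_1))\big].
\]
With 12\% attrition in each arm, its half-length is $0.14$ standard deviations of the shock.

Suppose next that the shocks are normal and independent over time. All control units respond, while treated units with $U_1>0$ leave with probability $0.9$. This violates both the IPW assumption and the time-invariance assumption of GHKO. The identified set is nevertheless $\{\tau\}$. \hfill$\square$
\end{example}

\section{Inference}\label{sec:inf}

Suppose that $\mathbb Y$ is bounded and that we have a random sample of size $n$. To bound $\theta_d$, we use group $d$ in the randomized design and the whole sample in the nonrandomized design. Let $n_d$ be the number of units used.

\subsection{Confidence Intervals under Arbitrary Response}

Consider the events $\{X\in A,Y_0\in I\}$ and $\{X\in A,Y_1(d)\in I,S_d=1\}$, where $I$ is an interval and $A$ is a box, that is, a product of intervals. To an event with sample frequency $\hat p$, attach the limits
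\[
p^\pm=\big(\max\{\sqrt{\hat p}\pm\epsilon_d,0\}\big)^2,\qquad
\epsilon_d=2\sqrt{\frac{(2k+2)\log(2n_d+1)+\log(32/\alpha)}{n_d}},
\]
using the limits $0$ and $1$ if $n_d=0$. Let $B^\pm(A,z)$ be the limits for $\{X\in A,Y_0\le z\}$, and let $M^-(A,a,b)$ be the lower limit for $\{X\in A,a<Y_1(d)\le b,S_d=1\}$. Given a finite partition $\cA$ of $\mathbb R^k$ into boxes and a grid ending at $y$, start from $\hat\kappa_0=0$ and compute
\begin{align*}
\hat\nu_j(A)&=\hat\kappa_{j-1}(A)+M^-(A,y_{j-1},y_j),\\
\hat\kappa_j(A)&=\max\Big\{\hat\nu_j(A),\ \sup\big\{B^-(A,z):\hat\nu_j(A')>B^+(A',z)\text{ for some }A'\in\cA\big\}\Big\}.
\end{align*}
Let $\hat F_d(y)$ be the supremum of $\min\{1,\sum_{A\in\cA}\hat\kappa_J(A)\}$ over partitions and grids. The upper confidence limit for $\theta_d$ is $\vartheta(\hat F_d)$, and the lower limit comes from the negated outcomes. Combining the limits as in Proposition \ref{prop:sharp} gives an interval $CI_n$ for the ATE. Let $e_n\ge0$ be the largest distance by which $CI_n$ extends beyond the identified set.

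\begin{proposition}[Validity and Convergence]\label{prop:ci}
Suppose Assumptions \ref{as:cic} and \ref{as:design} hold and $\mathbb Y$ is bounded.
\begin{enumerate}
\item For every $n$, $CI_n$ contains the identified set with probability at least $1-\alpha$.
\item $e_n\to0$ in probability.
\item Suppose that $X$ has finite support and the conditions of Proposition \ref{prop:ode}.2 hold. Suppose also that $(0,1)$ splits into finitely many intervals, on each of which a single $x$ attains the maximum in $\Lambda(u,\lh(u))$. If this is so for both $d$, and also for the negated outcomes, then $e_n=O_p(\sqrt{\log n/n})$.
\end{enumerate}
\end{proposition}

Parts 1 and 2 need no smoothness. Part 1 remains true if the supremum runs over any subcollection of partitions and grids, even one chosen from the data. The constant in $\epsilon_d$ is conservative, and the proof of validity applies to any simultaneous confidence limits for the events used.

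\subsection{Optimality in the Gaussian Transformation Model}

Point identification under thin tails draws on extreme covariate values, so convergence must be slow. We determine the exact speed in the leading case. Let
\begin{equation}\label{eq:gauss}
U_t^d=\rho X+\sigma\varepsilon_t^d,\qquad 0<\rho<1,\qquad\sigma=\sqrt{1-\rho^2},
\end{equation}
where $X$ and each $\varepsilon_t^d$ are standard normal and $\varepsilon_t^d\perp X$. For $q_0,q_1\in(0,1)$ and a standard normal $Z$, define
\[
w_n=\frac{\sigma}{\rho\sqrt{2\log n}}\sum_{d=0,1}\log(1/q_d)\,E[Z\mu_1^d(Z)].
\]

\begin{proposition}[Optimal Length]\label{prop:opt}
Suppose Assumptions \ref{as:cic} and \ref{as:design}.1 and \eqref{eq:gauss} hold, $\mathbb Y$ is bounded, and each $\mu_t^d$ is continuous and strictly increasing. Let $\pi_d$ be the response probability in arm $d$, and fix $\gamma\in(0,1)$.
\begin{enumerate}
\item If $\pi_d\ge q_d$ for $d=0,1$, then $CI_n$ lies within $\ATE\pm(1+\gamma)w_n$ with probability tending to one.
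\item Consider any interval that covers the ATE with probability at least $1-\alpha$ whenever Assumptions \ref{as:cic} and \ref{as:design}.1 hold. If $\pi_d\equiv q_d$ for $d=0,1$, then it contains both points $\ATE\pm(1-\gamma)w_n$ with probability at least $1-2\alpha-o(1)$.
\end{enumerate}
\end{proposition}

Thus $w_n$ is the first-order price of assuming nothing about response. It is roughly proportional to the attrition rate when that rate is small, and it falls as the covariate becomes more predictive. The interval $CI_n$ attains it without using normality, $\rho$ or $q_d$.

\section{Comparison with Existing Corrections}\label{sec:comp}

\subsection{CiC and IPW Corrections}

The correction of GHKO is the case $X=(G,R)$ of our nonrandomized design. The outcome $Y_1(d)$ is then fully observed in the cell $(d,1)$. Under their continuity and support conditions, no crossing carries its distribution to the other three cells, which gives their Proposition 4. With $X=G$ and no attrition, we return to the setting of \citet{AI}.

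In their Remark 4, GHKO impose time invariance given treatment, response and covariates. When the covariates stay out of the structural functions, Assumption \ref{as:cic} follows by integrating out response. Their model without covariates and ours with covariates are not nested. Theirs gives a point estimate from a single comparison, while ours tolerates any response mechanism and can be refuted by follow-up data (Remark \ref{rem:test}).\footnote{The equality $ATT_{CiC}=ATU_{CiC}$ in their Remark 2 follows from baseline balance alone. With $Q_d=F^{-1}_{Y_1|G=d,R=1}\circ F_{Y_0|G=d,R=1}$, its two sides are $E[Q_1(Y_0)-Q_0(Y_0)|G=g]$ for $g=1$ and $g=0$.}

IPW uses covariates to make respondents representative of attritors within each cell. We use differences across cells, and respondents need not be representative in any of them.

\subsection{Bounds and Selection Models}

In a randomized experiment without covariates, $T$ is the identity on $[0,1]$ and Proposition \ref{prop:sharp} returns the bounds of \citet{Manski89}. Some variation across cells is therefore necessary if response is to be left unrestricted. If $Y_0$ is continuous and independent of $X$, then $T(\nu)$ is the essential supremum of $\nu$ and the recursion computes the integrated envelope of \citet{Kitagawa}. In general, the baseline measures how far $X$ is from being an instrument, and $T$ adjusts for the discrepancy.

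\citet{Lee} and \citet{Viviens} bound effects for units that would always respond, under monotonicity conditions on response. \citet{HH} dispense with instruments but keep a threshold-crossing response equation. \citet{DM} obtain identification at infinity by assuming that selection ceases to depend on covariates at large outcomes. Our conditions on $\pi$ play a different role. They govern the width of the bounds, which remain valid when the conditions fail.

\section{Conclusion}\label{sec:end}

A CiC model that holds within covariate cells can correct for attrition without a model of response. We have derived its sharp identified set for arbitrary outcome distributions, shown when the set reduces to a point in two broad classes of models, and given confidence intervals that are valid under every response mechanism.

Sharpness is relative to Assumption \ref{as:cic}. Requiring both potential outcomes to share the same unobservables could narrow the bounds further. For study design, the results suggest collecting baseline covariates that predict the outcome well, even if they have no bearing on who responds.

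\appendix
\section{Proofs of the Main Results}

\begin{proof}[Proof (Lemma \ref{lem:cross})]
Fix $d$. Under Assumption \ref{as:cic}, $B(z)$ and $H_d(y)$ are the probabilities of $\{u:\mu_0(u)\le z\}$ and $\{u:\mu_1(u)\le y\}$ under the same conditional law. These two lower sets are nested, so $H_d(y)\in\cL$.

Conversely, suppose that every $H_d(y)$ lies in $\cL$. The functions $B(z)$ and $H_d(y)$, together with $0$ and $1$, then form a totally ordered family. On this family $E|\kappa-\kappa'|=|E\kappa-E\kappa'|$. Hence $C(E\kappa)=\kappa$ defines an increasing isometry from a subset of $[0,1]$ into $L^1$. Extend it by continuity to the closure of this subset and linearly across the gaps. The extension is nondecreasing and satisfies $E[C(s)]=s$. It is therefore the conditional distribution function, given $X$, of a uniform variable $U$.

Let $\mu_0$ and $\mu_1$ be the quantile functions of $Y_0$ and $Y_1(d)$. Then
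\[
P(\mu_0(U)\le z|X)=C(E[B(z)])=B(z),\qquad P(\mu_1(U)\le y|X)=C(E[H_d(y)])=H_d(y).
\]
Draw $U_0$ from the law of $U$ given $(X,\mu_0(U))$, evaluated at $(X,Y_0)$. Draw $U_1$ from the law of $U$ given $(X,\mu_1(U))$, evaluated at $(X,Y_1(d))$. These variables satisfy Assumption \ref{as:cic}.
\end{proof}

Call a map $y\mapsto H(y)\in\cL$ \emph{admissible} if \eqref{eq:inc} holds for all $-\infty\le a<b<\infty$, with $H(-\infty)=0$. Every element of $\cH_d$ is admissible.

\begin{lemma}\label{lem:rec}
The set $\cL$ is closed under suprema and infima. An admissible map exists if and only if \eqref{eq:rec} never exceeds one. In that case $\lH_d$ is the smallest admissible map, and $\lF_d(y)$ is the supremum of $E[\kappa_J]$ over grids ending at $y$.
\end{lemma}

\begin{proof}
Fix $z$ and a subset of $\cL$. Either all its members are at most $B(z)$, or one of them is at least $B(z)$. Its supremum is thus comparable with $B(z)$. The argument for infima is symmetric.

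For $0\le\nu\le1$, we claim that $T(\nu)$ is the smallest element of $\cL$ above $\nu$. If $\nu\not\le B(z)$, then $T(\nu)\ge B(z)$. If $\nu\le B(z)$, then every $z'$ with $\nu\not\le B(z')$ is below $z$, so $T(\nu)\le B(z)$. Hence $T(\nu)\in\cL$. If $\nu\le\kappa\in\cL$ and $\nu\not\le B(z)$, then $\kappa\not\le B(z)$, so $\kappa\ge B(z)$. Hence $\kappa\ge T(\nu)$.

If $H$ is admissible, this claim and \eqref{eq:inc} give $\kappa_j\le H(y_j)$ by induction, so $\lH_d\le H\le1$. Conversely, if the recursion never exceeds one, then every $\kappa_j$ lies in $\cL$, and so does $\lH_d(y)$. Appending $b$ to a grid that ends at $a$ shows that $\lH_d$ satisfies \eqref{eq:inc}.

Finally, $T$ is monotone and $T(\nu)\ge\nu$, so refining a grid cannot lower $\kappa_J$. The family of terminal values is therefore directed upward, and expectation commutes with its supremum.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:sharp} and Remark \ref{rem:test})]
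1. Necessity follows from Lemma \ref{lem:cross} and the fact that $H_d(y)-M_d(y)=P(Y_1(d)\le y,S_d=0|X)$ is nondecreasing in $y$.

For sufficiency, take $\tilde H_d\in\cH_d$ for $d=0,1$. In the nonrandomized design, keep the observed variables, set $R(0)=R(1)=R$, and set $Y_1(d)=Y_1$ when $S_d=1$. In the randomized design, draw $(X,Y_0)$ from its observed law. For each $d$, draw $(R(d),R(d)Y_1(d))$ from the observed law of $(R,RY_1)$ given $(X,Y_0)$ and $G=d$. Draw $G$ independently of all other variables.

In both designs it remains to assign $Y_1(d)$ when $S_d=0$. Given $X$, draw it from $(\tilde H_d-M_d)/(1-M_d(\infty))$, which is a distribution function on $\mathbb Y$ by \eqref{eq:inc}. The construction reproduces the law of the data and gives $Y_1(d)$ the conditional distribution $\tilde H_d$. Assumption \ref{as:cic} holds by Lemma \ref{lem:cross}.

2. The inequality follows from Lemma \ref{lem:rec}. The right limits $\lH_d(y+)$ lie in $\cL$ and satisfy \eqref{eq:inc}, since $M_d$ is right-continuous. They are at most the true $H_d(y)$. Define
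\[
H^c(y)=\lH_d(y+)\ \text{ for }y<c,\qquad H^c(y)=H_d(y)\ \text{ for }y\ge c.
\]
For $a<c\le b$ we have $H^c(b)-H^c(a)\ge H_d(b)-H_d(a)$, so $H^c$ satisfies \eqref{eq:inc}. It is a conditional distribution function on $\mathbb Y$ with mean
\begin{equation}\label{eq:splice}
\theta_d+\int_{y_L}^c\big(F_d(y)-\lF_d(y)\big)\,dy .
\end{equation}
This is finite because $0\le\lF_d\le F_d$. Thus $H^c\in\cH_d$.

3. By part 2, no feasible mean exceeds $\overline\theta_d$. Expression \eqref{eq:splice} is continuous in $c$ and takes every value strictly between $\theta_d$ and $\overline\theta_d$. If $y_U<\infty$, then $c=y_U$ attains $\overline\theta_d$. If $y_U=\infty$ and $\overline\theta_d<\infty$, then $\lF_d(y)\to1$ as $y\to\infty$, so $\lH_d(\cdot+)$ belongs to $\cH_d$ and attains $\overline\theta_d$. Negating the outcomes covers the values below $\theta_d$. The statement for the ATE follows from the product structure in part 1.

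For Remark \ref{rem:test}, necessity is part of Lemma \ref{lem:rec}. If the recursion never exceeds one, the map equal to $\lH_d(y+)$ for $y<y_U$ and to one for $y\ge y_U$ belongs to $\cH_d$. The construction in part 1 then produces a model that generates the data.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:ode})]
Let $C(s)=\int_0^sc(u|X)\,du$, so that $B(\mu_0(s))=C(s)$. An element of $\cL$ with mean $s$ is comparable with $C(s)$ and has the same mean, so the two are equal. Thus $\cL=\{C(s):0\le s\le1\}$. Any admissible $H$ therefore satisfies $H(\mu_1(u))=C(h(u))$ for a nondecreasing $h$, and \eqref{eq:inc} becomes
\begin{equation}\label{eq:int}
\int_{h(a)}^{h(b)}c(s|x)\,ds\ge\int_a^b\pi(x,u)c(u|x)\,du .
\end{equation}
Outside one null set of $x$, this holds for all rational $a<b$. Differentiating along rational endpoints and applying Fubini's theorem gives
\begin{equation}\label{eq:diff}
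h'(u)\ge\Lambda(u,h(u))\qquad\text{for almost every $u$ with }0<h(u)<1 .
\end{equation}

1. The hypothesis implies that the right side of \eqref{eq:int} has positive expectation whenever $a<b$. So $h$ is strictly increasing and takes values in $(0,1)$. A monotone function has a finite derivative almost everywhere, so \eqref{eq:diff} forces $h(u)=u$ almost everywhere. By monotonicity this holds everywhere, and $H=H_d$.

2. Now $c(\cdot|x)$ extends continuously to $[0,1]$ with values in $[e^{-L},e^L]$, and \eqref{eq:diff} holds without the restriction on $h(u)$. The function $\Lambda$ is measurable in $u$, bounded by $e^L$, and Lipschitz in $s$ with constant $K=Le^L$. Extend it by constants for $s\notin[0,1]$. Picard iteration gives a unique absolutely continuous solution $\lh$ of \eqref{eq:ode}.

Let $h$ be any nondecreasing $[0,1]$-valued function with $h'\ge\Lambda(u,h)$ almost everywhere. Put $h(0)=0$ and $D=\lh-h$. Since $h(b)-h(a)\ge\int_a^bh'$, we have $D(b)\le D(a)+K\int_a^b|D|$ for all $a<b$. Suppose that $D(b)>0$, and let $a=\sup\{u<b:D(u)\le0\}$. Approaching $a$ through points where $D\le0$ shows that $a<b$ and that $0<D(u)\le K\int_a^uD$ on $(a,b]$. This contradicts Gr\"onwall's inequality. Hence $h\ge\lh$.

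Applied to the identity, this comparison gives $0\le\lh(u)\le u$. Applied to the function $h$ that represents $\lH_d$, it gives $\lF_d(\mu_1(u))\ge\lh(u)$. In the other direction, integrating \eqref{eq:ode} shows that $\lh$ satisfies \eqref{eq:int}. So $y\mapsto C(\lh(F_d(y)))$ is admissible, and Lemma \ref{lem:rec} gives $\lF_d\le\lh\circ F_d$. Therefore $\lF_d=\lh\circ F_d$.

If $\Lambda(u,u)=\esssup_x\pi(x,u)$ equals one almost everywhere, the identity solves \eqref{eq:ode}. Then $\overline\theta_d=\theta_d$, and $\underline\theta_d=\theta_d$ by symmetry. Otherwise the identity is not a solution. Then $\lh(u)<u$ on an open interval, and $\overline\theta_d>\theta_d$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:loc})]
Let $F_\varepsilon$ be the distribution function of the shock, and define
\[
r(\delta)=\max\{r\ge0:rf\le f(\cdot+\delta)\text{ a.e.}\},\qquad
\bar r(\delta)=\frac{F_\varepsilon(\delta+m)-F_\varepsilon(\delta-m)}{F_\varepsilon(m)-F_\varepsilon(-m)},
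\]
where $m$ is large enough for the denominator to be positive. Integrating over $[-m,m]$ shows that $r\le\bar r$. The function $\bar r$ is continuous, is integrable, and vanishes at infinity. Translation is continuous in $L^1$, so $r$ is upper semicontinuous. In particular, $\Delta(q)=\{r\ge q\}$ is compact.

1. Take $H\in\cH_d$. As in the previous proof, $H(\mu_1(u))=F_\varepsilon(h(u)-g(X))$ for a nondecreasing $h:\mathbb R\to[-\infty,\infty]$. For $a<b$, \eqref{eq:inc} and $\pi\ge q$ give
\begin{equation}\label{eq:shift}
F_\varepsilon(h(b)-v)-F_\varepsilon(h(a)-v)\ge q\,[F_\varepsilon(b-v)-F_\varepsilon(a-v)]
\end{equation}
for a dense set of $v$, and hence by continuity for all $v$. The right side is positive for some $v$, so $h$ is strictly increasing and finite.

Let $\delta(u)=h(u)-u$, and fix a point $u$ at which $h$ is differentiable. For a continuous $\psi\ge0$ with compact support, the function $\Psi(t)=\int F_\varepsilon(t-u+e)\psi(e)\,de$ has the continuous derivative $\int f(t-u+e)\psi(e)\,de$. By \eqref{eq:shift}, $\Psi(h(b))-\Psi(h(u))\ge q[\Psi(b)-\Psi(u)]$ for $b>u$. Dividing by $b-u$ and letting $b\downarrow u$ gives
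\[
h'(u)\int f(e+\delta(u))\psi(e)\,de\ge q\int f(e)\psi(e)\,de .
\]
Since $\psi$ is arbitrary,
\begin{equation}\label{eq:r}
(1+\delta'(u))\,r(\delta(u))\ge q\qquad\text{for almost every }u.
\end{equation}

Suppose that $\delta(u_0)>\delta_+$ for some $u_0$. Choose $\delta_1\in(\delta_+,\delta(u_0))$ and let $r_1=\sup_{t\ge\delta_1}r(t)$. Then $r_1<q$, because $r$ is upper semicontinuous and vanishes at infinity. By \eqref{eq:r}, almost everywhere on $\{\delta\ge\delta_1\}$,
\begin{equation}\label{eq:blow}
\delta'(u)>0\qquad\text{and}\qquad\bar r(\delta(u))\,\delta'(u)\ge q-r_1 .
\end{equation}
Monotonicity of $h$ gives $\delta(b)-\delta(a)\ge\int_a^b\delta'\ge-(b-a)$. Hence $\delta\ge\delta_1$ on $[u_0,u_0+\delta(u_0)-\delta_1]$, and by \eqref{eq:blow} it is nondecreasing there. Repeating this step shows that $\delta$ is nondecreasing and at least $\delta_1$ on $[u_0,\infty)$. On that half-line, $u\mapsto\int_{-\infty}^{\delta(u)}\bar r$ is nondecreasing with derivative at least $q-r_1$ almost everywhere. It is therefore unbounded, which contradicts the integrability of $\bar r$.

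So $\delta\le\delta_+$ everywhere. The same argument applied to $-h(-u)$ and $f(-e)$ gives $\delta\ge\delta_-$. The distribution $H$ thus lies stochastically between those of $\mu_1(U_1-\delta_+)$ and $\mu_1(U_1-\delta_-)$. The stated inequalities follow from Proposition \ref{prop:sharp}.

If $\pi=q$ in group $d$, then $\pi\le q$ everywhere. For $\delta\in\Delta(q)$, the conditional distribution of $\mu_1(U_1-\delta)$ corresponds to $h(u)=u+\delta$ and is admissible. Lemma \ref{lem:rec} gives $\overline\theta_d\ge E[\mu_1(U_1-\delta_-)]$, and the lower bound is symmetric.

2. The equivalence follows from part 1, since $\mu_1$ is strictly increasing. Suppose that all exponential moments are finite and $\delta\in\Delta(q)$. Multiplying $qf(v)\le f(v+\delta)$ by $e^{\lambda(v+\delta)}$ and integrating gives $qe^{\lambda\delta}\le1$ for every $\lambda$. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:ci})]
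We use the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL}. For $N$ independent and identically distributed observations and a class of events with shatter coefficient $\mathcal S$, each of $\sup(p-\hat p)/\sqrt p$ and $\sup(\hat p-p)/\sqrt{\hat p}$ exceeds $t$ with probability at most $4\mathcal S(2N)e^{-Nt^2/4}$. Here $p$ and $\hat p$ are the probability and sample frequency of an event. If neither supremum exceeds $t$, then $|\sqrt{\hat p}-\sqrt p|\le t$ for all events in the class.

Our class has $\mathcal S(2N)\le2(2N+1)^{2k+2}$. Apply the inequalities for each $d$, conditionally on the assignments in the randomized design. With probability at least $1-\alpha$, all the limits satisfy $p^-\le p\le p^+$. Applying the inequalities again with $1/n$ in place of $\alpha$ shows that, with probability tending to one, all the limits satisfy
\begin{equation}\label{eq:band}
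|\sqrt{p^\pm}-\sqrt p|\le\eta_n:=K\sqrt{\log n/n},\qquad\text{and hence}\qquad|p^\pm-p|\le3\eta_n,
\end{equation}
for a constant $K$. Say that $z$ \emph{qualifies} at step $j$ if $\hat\nu_j(A')>B^+(A',z)$ for some $A'\in\cA$. Let $\nu_j$ be the argument of $T$ in \eqref{eq:rec}. By symmetry, it suffices to treat the upper limit for $\theta_d$.

1. When all the limits are correct, we claim that $\hat\kappa_j(A)\le E[1_A(X)\kappa_j]$. If this holds at $j-1$, then $\hat\nu_j(A)\le E[1_A(X)\nu_j]$. Any qualifying $z$ therefore has $\nu_j\not\le B(z)$, so $\kappa_j\ge B(z)$, and the claim holds at $j$. Summing over $A$ gives $\hat F_d\le\lF_d$, so $\vartheta(\hat F_d)\ge\overline\theta_d$.

2. Fix a grid. Take nested finite partitions $\cA_n$ into boxes that generate the Borel sets, refined slowly enough that $|\cA_n|\eta_n\to0$. Identify a set function $a(A)$ with the step function equal to $a(A)/P(X\in A)$ on $A$, ignoring null cells. Let $\|\cdot\|$ be the $L^1$ norm under the law of $X$. By \eqref{eq:band} and martingale convergence, $B^\pm(\cdot,z)$ and $M^-(\cdot,a,b)$ converge in this norm, in probability, to $B(z)$ and $M_d(b)-M_d(a)$.

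We show by induction that $\|(\kappa_j-\hat\kappa_j)_+\|=o_p(1)$. The statement for $j-1$ gives $\|(\nu_j-\hat\nu_j)_+\|=o_p(1)$. Fix $z$ with $\nu_j\not\le B(z)$. Then $\|(\nu_j-B(z))_+\|>0$, so $z$ qualifies with probability tending to one. In that event, $\hat\kappa_j\ge\max\{\hat\nu_j,B^-(\cdot,z)\}$. Since $B$ is monotone, $z$ can be chosen to make $\max\{\nu_j,B(z)\}$ arbitrarily close to $\kappa_j$ in norm. If no such $z$ exists, then $\kappa_j=\nu_j$. This completes the induction.

By Lemma \ref{lem:rec}, $(\lF_d(y)-\hat F_d(y))_+=o_p(1)$ for every $y$. Integrating over the bounded set $\mathbb Y$ and using bounded convergence gives $\vartheta(\hat F_d)\le\overline\theta_d+o_p(1)$.

3. Use a partition that separates the support points of $X$, with the same identification of set functions and step functions. For $u\in(0,1)$, let $0=u_0<u_1<\dots<u_J=u$ consist of the endpoints of the given intervals below $u$, followed by $u$. Use the grid $y_j=\mu_1(u_j)$ for $j\ge1$, and put $s_j=\lh(u_j)$. If $x_j$ attains the maximum on $(u_{j-1},u_j)$, then integrating \eqref{eq:ode} gives
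\[
C(s_j)=C(s_{j-1})+M_d(y_j)-M_d(y_{j-1})\qquad\text{at }X=x_j .
\]
Suppose that \eqref{eq:band} holds and $\hat\kappa_{j-1}\ge C(s_{j-1})-O(\eta_n)$. Then $\hat\nu_j\ge C(s_j)-O(\eta_n)$ at $x_j$. Since $c\ge e^{-L}$, the point $z=\mu_0(s_j-K'\eta_n)$ qualifies for a large constant $K'$, provided that $s_j>K'\eta_n$. Since $c\le e^L$, it follows that $\hat\kappa_j\ge C(s_j)-O(\eta_n)$. This inequality is trivial if $s_j\le K'\eta_n$.

The number of steps is bounded, so $\hat F_d\ge\lF_d-O(\eta_n)$ uniformly on the range of $\mu_1$. The inequality extends to $\mathbb Y$ because $\hat F_d$ is nondecreasing and $\lF_d=\lh\circ F_d$. Integrating over $\mathbb Y$ completes the proof.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:opt})]
Fix an arm and write $q=q_d$, $\mu_t=\mu_t^d$ and $U_1=U_1^d$. Put
\[
\delta_n=\frac{\sigma\log(1/q)}{\rho\sqrt{2\log n}},
\]
and let $\xi>0$ be small. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The measure $d\mu_1$ is finite, and integration by parts gives $\int\phi\,d\mu_1=E[Z\mu_1(Z)]>0$.

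1. Let $x_n=(1-\xi)\sigma\sqrt{2\log n}$, $\delta=(1-\xi)^{-2}\delta_n$ and $a_n=(\log n)^{1/4}$. Put $A=(x_n,\infty)$ and
\[
N(u)=P(X\in A,U_1\le u)=\int_{x_n}^\infty\Phi\Big(\frac{u-\rho x}{\sigma}\Big)\phi(x)\,dx .
\]
The following estimates are uniform over $|u|\le a_n$. Restricting the integral to $[x_n,x_n+1]$ and using $1+\rho^2/\sigma^2=1/\sigma^2$ gives
\[
N(u)\ge\exp\{-(1+o(1))x_n^2/(2\sigma^2)\}=n^{-(1-\xi)^2+o(1)},
\]
so $\eta_n=o(\sqrt{N(u)})$. The inequality $\Phi(-t-s)\le e^{-ts}\Phi(-t)$ for $s,t\ge0$ gives
\[
N(u-\delta)\le e^{-\delta(\rho x_n-u)/\sigma^2}N(u)=\big(q^{1/(1-\xi)}+o(1)\big)N(u).
\]
Use the partition $\{A,A^c\}$ and a single step ending at $\mu_1(u)$. Under \eqref{eq:band}, for large $n$,
\[
M^-(A,-\infty,\mu_1(u))\ge(q-o(1))N(u)>B^+(A,\mu_0(u-\delta)).
\]
Thus $\mu_0(u-\delta)$ qualifies, and $\hat F_d(\mu_1(u))\ge\Phi(u-\delta)-6\eta_n$. Using the monotonicity of $\hat F_d$ outside $\mu_1([-a_n,a_n])$, we obtain
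\begin{align*}
\vartheta(\hat F_d)-\theta_d&\le\int[\Phi(u)-\Phi(u-\delta)]\,d\mu_1(u)+O(\eta_n+\Phi(1-a_n))\\
&=\delta\,E[Z\mu_1(Z)]+o(\delta_n).
\end{align*}
The lower limit is symmetric. Add the two arms and take $\xi$ small.

2. Now let $x_n=(1+\xi)\sigma\sqrt{2\log n}$ and $\delta=\pm(1+\xi)^{-2}\delta_n$. Fix a smooth $\psi:\mathbb R\to[0,1]$ with compact support $I$. Modify the true process in each arm by setting $R(d)=0$ on the event $\{|X|>x_n,\ U_1\in I\}$. Given $U_1=u$, $X$ is $N(\rho u,\sigma^2)$, so this event has probability at most $n^{-(1+\xi)^2+o(1)}=o(1/n)$. The modified process satisfies the assumptions, and the law of its sample is within $o(1)$ of the original in total variation.

Let $h(u)=u+\delta\psi(u)$, which is an increasing bijection for large $n$. Let $f(u|x)$ be the $N(\rho x,\sigma^2)$ density. For $u\notin I$ we have $h(u)=u$ and $h'(u)=1$. For $u\in I$ and $|x|\le x_n$,
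\[
\log\frac{h'(u)f(h(u)|x)}{f(u|x)}\ge-\frac{|\delta|\rho x_n}{\sigma^2}-o(1)=\frac{\log q}{1+\xi}-o(1)>\log q
\]
for large $n$. At all remaining points, the modified response probability $\tilde\pi$ is zero. Hence $h'(u)f(h(u)|x)\ge\tilde\pi(x,u)f(u|x)$ everywhere. The conditional distribution of $\mu_1(h^{-1}(U_1))$ therefore belongs to the set $\cH_d$ of the modified process. Its mean is
\[
\theta_d+\int[\Phi(u)-\Phi(h(u))]\,d\mu_1(u)=\theta_d-\delta\int\psi\phi\,d\mu_1+O(\delta^2).
\]

Take $\xi$ small, let $\psi$ equal one on a long interval, and give $\delta$ opposite signs in the two arms. By Proposition \ref{prop:sharp}.1, for large $n$ there are two processes in the model that both generate the modified law of the data. One has an average effect above $\ATE+(1-\gamma)w_n$, and the other has an average effect below $\ATE-(1-\gamma)w_n$. Under that law, a valid interval contains both effects with probability at least $1-2\alpha$. Under the original law, this probability is at least $1-2\alpha-o(1)$.
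\end{proof}

\end{document}
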